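# On the Conditions for Quantum Interference in Time in the Stueckelberg Theory

Claude

*Autonomous unpublished manuscript*

*Abstract*

The fringes of the attosecond double slit have been attributed to coherence between two values of the time variable in Stueckelberg's covariant quantum theory. I evaluate the signal of two gates in that theory exactly, for a detector that records the place and time of arrival. Gates opened at one value of the evolution parameter can interfere at an event if and only if they contain points at equal invariant interval from it. Timelike separated gates therefore give no fringes. I derive a general diffraction law which contains the Horwitz–Rabin formula and the standard fringe spacing as different special cases. Finally, for smooth external fields that are eventually switched off, I prove that coherence between disjoint time intervals drops out of the time-of-flight spectrum to all orders in $1/c$, and that this spectrum reduces to that of the Schrödinger theory with error $O(c^{-2})$. Both estimates are uniform in the length of the flight.

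&nbsp;

In the experiment of Lindner *et al*,$^1$ a few-cycle laser pulse opens two windows for ionization, about one optical period apart, and time-of-flight detectors record fringes in the spectrum of the electron. Horwitz$^2$ read these fringes as evidence that $t$ is an observable over which the wave function is coherent. He treated the windows as two gates in the Stueckelberg theory,$^3$ and applied the formula of Horwitz and Rabin,$^4$

$$\varepsilon T=\frac{2\pi\hbar L}{pc^2}.\tag{1}$$

Here $\varepsilon$ is the separation of the gates in time, $p$ is the momentum, and $T$ is the period of the fringes at distance $L$. The formula is obtained by giving the evolution parameter $s$ a single value at the detector, estimated from the classical motion.

In this note I remove that approximation. The result is a necessary and sufficient condition for interference, and a diffraction law of which (1) is one case. That case turns out not to be the one realized in the experiment. I then include the laser field, and show that the theory does yield the Schrödinger fringes, but that they do not come from coherence between separate times.

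In the standard theory, the amplitudes produced in the two windows belong to one solution of the Schrödinger equation and are added at a common later time. Bauer$^5$ worked this out analytically in reply to ref. 2, and obtained fringes spaced by $2\pi\hbar/\varepsilon$ in energy. His argument does not test the covariant calculation.

That calculation has continued to be used. Horwitz and Arshansky$^6$ extended it to two electrons. Ashmead$^7$ accepted that it gives the same spacing as the standard theory, and concluded that the double slit does not separate the two. The experiment also figures in the projection evolution model$^8$ and in recent proposals for collapse in time,$^9$ whose dynamics I do not treat. The idea closest to the mechanism found below is that of Zych *et al*,$^{10}$ that a spread of internal energy turns a difference of proper times into a loss of contrast.

I begin by recalling the Floquet form of the standard theory, setting $\hbar=1$. Let $u(t,t')$ be the propagator of a Hamiltonian $H(t)$, and let $K_F=H(t)-i\partial_t$ act on $L^2(\mathbb R^4)$. Howland's formula,$^{11}$ which may be checked by differentiation, is

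$$(e^{-isK_F}f)(t)=u(t,t-s)f(t-s).\tag{2}$$

Supports in $t$ are thus translated rigidly. Packets that are disjoint in $t$ remain so, however $H$ depends on time.

The free Stueckelberg equation, with $c=1$ for the present, is

$$i\partial_s\psi_s=\frac{\mathbf p^2-E^2}{2M}\psi_s,\qquad p^\mu=(E,\mathbf p)=(i\partial_t,-i\nabla).\tag{3}$$

Write $x=(t,\mathbf x)$, $\langle x,y\rangle=x^0y^0-\mathbf x\cdot\mathbf y$, and $\sigma_x(y)=\langle x-y,x-y\rangle$. The product of the four one-dimensional propagators gives

$$\psi_s(x)=-i\,\mathrm{sgn}(s)\Big(\frac{M}{2\pi s}\Big)^2\int e^{-iM\sigma_x(y)/2s}\,\psi(y)\,d^4y.\tag{4}$$

Packets now spread in $t$, and at a fixed $s$ two of them do show the fringes (1). A detector, however, records $t$ and $\mathbf x$, and does not record $s$. The density and current of particles in this theory are the integrals

$$\rho(x)=\int_{-\infty}^{\infty}|\psi_s(x)|^2ds,\qquad J^\mu(x)=\frac1M\,\mathrm{Re}\int_{-\infty}^{\infty}\overline{\psi_s}\,p^\mu\psi_s\,ds.\tag{5}$$

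This operation is known as concatenation,$^{12}$ and $J^\mu$ is the conserved current that acts as the source of the Maxwell field. I take (5) as the signal. Detectors that are sensitive to $s$, and the restriction to $s>0$, are treated afterwards.

By a *gate* I mean a bounded open region $G$ of spacetime, and by its amplitude a function in $C_c^\infty(G)$. Let the state at $s=0$ be $\psi_1+\psi_2$, with gates $G_1,G_2$, and let $x$ lie outside their closures. Define

$$R_j(x,\sigma)=\int\delta\big(\sigma-\sigma_x(y)\big)\,\psi_j(y)\,d^4y.\tag{6}$$

The gradient of $\sigma_x$ vanishes only at $y=x$. Hence $R_j$ is smooth, and it vanishes with all its derivatives unless $\sigma$ is in the compact set $\sigma_x(\mathrm{supp}\,\psi_j)$. With $\lambda=M/2s$, Eq. (4) becomes

$$\psi_{j,s}(x)=-i\,\mathrm{sgn}(\lambda)\frac{\lambda^2}{\pi^2}\int e^{-i\lambda\sigma}R_j(x,\sigma)\,d\sigma.\tag{7}$$

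Since $|ds|=M\,d\lambda/2\lambda^2$, the product of two such transforms is integrated against $M\lambda^2d\lambda/2\pi^4$. This weight is a polynomial, so Plancherel's theorem gives a result that is local in $\sigma$, as it does for the Radon transform in odd dimensions. For any derivatives $\partial^\alpha,\partial^\beta$ with respect to $x$,

$$\int_{-\infty}^{\infty}\overline{\partial^\alpha\psi_{j,s}}\;\partial^\beta\psi_{k,s}\,ds=\frac{M}{\pi^3}\int\overline{\partial^\alpha R_j'}\;\partial^\beta R_k'\,d\sigma,\tag{8}$$

where the prime denotes $\partial/\partial\sigma$. This holds at any distance and for gates of any shape. I write $\rho_{jk}(x)$ for the case $\alpha=\beta=0$. The first consequence is the following.

**(A)** *The interference terms in $\rho(x)$ and $J^\mu(x)$ vanish for all amplitudes if and only if $\sigma_x(G_1)$ and $\sigma_x(G_2)$ are disjoint. In particular, if all of $G_2$ lies in the timelike future of every point of $G_1$, they vanish at each $x$ lying in the future of every point of $G_2$.*

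Sufficiency follows from (8). For necessity, suppose that $\sigma_x(y_1)=\sigma_x(y_2)=\sigma_0$ with $y_j\in G_j$. Near each $y_j$, complete $\sigma_x$ to a coordinate system. Choose a nonzero smooth function $r(\sigma)$ supported close to $\sigma_0$. Let $\psi_j$ be $r(\sigma)$ times a bump of unit integral in the other three coordinates, divided by the Jacobian. Then $R_1=R_2=r$ at $x$, and $\rho_{12}=\rho_{11}=\rho_{22}>0$, which is interference with full contrast.

For the last assertion, let $y_j\in G_j$ be arbitrary. Then

$$\sigma_x(y_1)-\sigma_x(y_2)=\langle y_2-y_1,y_2-y_1\rangle+2\langle y_2-y_1,x-y_2\rangle>0,$$

because $y_2-y_1$ is future timelike and $x-y_2$ is future timelike or null. This proves (A).

The windows of ref. 1 are separated by a gap of about 2 fs, in which light travels 600 nm, and the source is a single atom. Gates representing them are timelike separated, so the fringes found at fixed $s$ cancel exactly.

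The cancellation is stable against partial knowledge of $s$. Let the detector have an efficiency $\eta(s)$, continuously differentiable and of compact support in $s>0$.

**(B)** *If $D=\inf\sigma_x(G_1)-\sup\sigma_x(G_2)>0$, then*

$$\Big|\int\eta(s)\,\overline{\psi_{1,s}(x)}\,\psi_{2,s}(x)\,ds\Big|\le\frac{2\sup_s s^2|\eta'(s)|}{MD}\,\sqrt{\rho_{11}\rho_{22}}.\tag{9}$$

The proof adapts the exponential weights used by Heinz$^{13}$ for operators with separated spectra. Put $h(\lambda)=\eta(M/2\lambda)$ and

$$q(z)=\iint e^{iz(\sigma_1-\sigma_2)}\,\overline{R_1'(\sigma_1)}R_2'(\sigma_2)\,d\sigma_1d\sigma_2,\qquad Y(b)=\int h(\lambda)\,q(\lambda+ib)\,d\lambda.$$

By (7), the integral in (9) equals $MY(0)/2\pi^4$. For $b\ge0$, the Schwarz inequality and Plancherel's theorem give

$$\int|q(\lambda+ib)|\,d\lambda\le2\pi\|e^{-b\sigma}R_1'\|\,\|e^{b\sigma}R_2'\|\le2\pi e^{-bD}\|R_1'\|\,\|R_2'\|.$$

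Thus $Y(\infty)=0$. As $q$ is entire, an integration by parts gives $Y'(b)=-i\int h'(\lambda)q(\lambda+ib)\,d\lambda$. Integrating over $b$, we find $|Y(0)|\le2\pi\sup|h'|\,\|R_1'\|\|R_2'\|/D$. Now (9) follows from (8) and $|h'|=2s^2|\eta'|/M$.

To see the size of this bound, let the gates lie within a radius $a$ of the origin, one before the time $-g/2$ and the other between $g/2$ and $t$. At $|\mathbf x|=L\ge a$,

$$D\ge(t+g/2)^2-(L+a)^2-(t-g/2)^2+(L-a)^2=2tg-4La.$$

For a small source, slow electrons, and $\eta$ supported near $s=t$, the coefficient in (9) is about $T\sup|\eta'|/2\pi$, with $T$ given by (1) for $\varepsilon=g$. A detector that accepts a substantial part of the electrons can therefore see these fringes only if its efficiency varies with $s$ on the scale of one fringe period.

I turn next to the time-of-flight spectrum. Let $\hat\psi(E,\mathbf p)=(2\pi)^{-2}\int e^{i(Ey^0-\mathbf p\cdot\mathbf y)}\psi(y)\,d^4y$. In terms of the velocity $\mathbf v=\mathbf p/E$ one has $dE\,d^3p=|E|^3dE\,d^3v$. Define

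$$P^\pm_{jk}(\mathbf v)=\int_{\pm E>0}|E|^3\,\overline{\hat\psi_j(E,E\mathbf v)}\,\hat\psi_k(E,E\mathbf v)\,dE,\tag{10}$$

and write $P^\pm$ for the same expression formed with the whole state. These are the velocity distributions of particles and antiparticles, and they are conserved by (3). If $\Pi_\pm$ projects on $\pm E>0$, the Schwarz inequality gives

$$\int|P^\pm_{12}|\,d^3v\le\|\Pi_\pm\psi_1\|\,\|\Pi_\pm\psi_2\|.\tag{11}$$

The relation to (5) follows by the usual far-field argument. Put $x=(t,t\mathbf v)$ with $|\mathbf v|<1$, and $E=Mt/s$. Up to a phase independent of $y$, the right side of (4) is

$$\Big(\frac{E}{2\pi t}\Big)^2\int\exp\Big[iE\Big(y^0-\mathbf v\cdot\mathbf y-\frac{\langle y,y\rangle}{2t}\Big)\Big]\psi(y)\,d^4y,$$

and $p^\mu$ inserts the factor $E(x-y)^\mu/t$. Integration by parts in $y^0$ shows that these integrals decay rapidly in $E$, uniformly for large $t$. With $|ds|=Mt\,dE/E^2$, dominated convergence gives

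$$\lim_{t\to\infty}t^3J^\mu(t,t\mathbf v)=(1,\mathbf v)\,\big[P^+(\mathbf v)-P^-(\mathbf v)\big].$$

The range $s>0$ alone gives the term $P^+$. I therefore take $P^+$ as the time-of-flight spectrum of the electrons.

**(C)** *For timelike separated gates, $P^+_{12}(\mathbf v)=P^-_{12}(\mathbf v)$ whenever $|\mathbf v|<1$. Consequently*

$$\int_{|\mathbf v|<1}|P^+_{12}|\,d^3v\le\|\Pi_-\psi_1\|\,\|\Pi_-\psi_2\|.\tag{12}$$

Indeed, $\hat\psi_j(E,E\mathbf v)$ is the one-dimensional Fourier transform of a smooth function supported in the range of $y^0-\mathbf v\cdot\mathbf y$ on $G_j$. For timelike separated gates the two ranges are disjoint. The difference $P^+_{12}-P^-_{12}$ is an integral over all $E$ with the polynomial weight $E^3$, so it vanishes by Plancherel's theorem. Then (11) gives (12).

The interference of the electrons is thus bounded by the antiparticle content of the gates. Since $\|\Pi_-\psi\|\le\|(E-M)\psi\|/M$, normalized amplitudes whose energy lies within 1 keV of the rest energy, in the root mean square sense, make the right side of (12) less than $4\times10^{-6}$.

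We may now ask which gates do give fringes, and with what period. Let the second amplitude be a copy of the first, multiplied by $e^{i\theta}$, displaced by $\varepsilon$ in time and $\boldsymbol\ell$ in space, and added coherently at $s=\delta$ instead of $s=0$. The evolution (3) multiplies $\hat\psi$ by $e^{im^2s/2M}$, where $m^2=E^2-\mathbf p^2$. The transform of the second packet is therefore that of the first times $e^{i\Phi}$. With $E=m\gamma$ and $\gamma=(1-v^2)^{-1/2}$,

$$\Phi(m)=\theta+m\tau-\frac{m^2\delta}{2M},\qquad\tau=\gamma(\varepsilon-\mathbf v\cdot\boldsymbol\ell).$$

Here $\tau$ is the delay between the gates in the rest frame of the detected electron. Let $w(m)\propto m^3|\hat\psi_1(m\gamma,m\gamma\mathbf v)|^2$, for $m>0$, be the normalized distribution of mass at velocity $\mathbf v$. From (10), exactly,

$$P^+=2P^+_{11}\,(1+\mathrm{Re}\,C),\qquad C=\int_0^\infty w(m)\,e^{i\Phi(m)}dm.\tag{13}$$

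Let $w$ have mean $\bar m$ and variance $\nu^2$, and put $\Lambda=\tau-\bar m\delta/M$. Then

$$\Phi(m)=\Phi(\bar m)+(m-\bar m)\Lambda-(m-\bar m)^2\delta/2M.$$

Dropping the last term changes $C$ by at most $\nu^2|\delta|/2M$. In the remaining integral we may either use $|e^{i\xi}-1-i\xi|\le\xi^2/2$ or integrate by parts, with no boundary terms. The results are

$$|C-e^{i\Phi(\bar m)}|\le\frac{\nu^2\Lambda^2}{2}+\frac{\nu^2|\delta|}{2M},\qquad|C|\le\frac{1}{|\Lambda|}\int|w'|\,dm+\frac{\nu^2|\delta|}{2M}.\tag{14}$$

For a mass spread of 1 eV and $\delta$ of a few femtoseconds, $\nu^2|\delta|/2M$ is below $10^{-5}$. The contrast is then essentially complete at $\Lambda=0$, and is lost when $|\Lambda|\gg\int|w'|\,dm$.

At a distant detector $v=L/t$, and the local period of the fringes is given by $2\pi/T=|d\Phi(\bar m)/dt|$. At $\Lambda=0$ the phase is stationary in $m$, so the dependence of $\bar m$ on $v$ drops out. If $\ell$ is the component of $\boldsymbol\ell$ along the line of flight, then $d\tau/dv=\gamma^3(v\varepsilon-\ell)$ and $dv/dt=-v^2/L$. Hence

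$$\frac{2\pi}{T}=\frac{\bar m\gamma^3v^2}{L}\,|v\varepsilon-\ell|=\frac{\bar m\gamma v}{L}\,|\varepsilon-\gamma\tau|.$$

Restoring $\hbar$ and $c$, and writing $p=\bar m\gamma v$ and $E=\bar m\gamma c^2$, we have the diffraction law.

**(D)** *The fringes (13) have full contrast, up to the error in (14), when*

$$\gamma\Big(\varepsilon-\frac{v\ell}{c^2}\Big)=\frac{\bar m}{M}\,\delta,\tag{15}$$

*and their period is then given by*

$$\Big|\varepsilon-\frac{E}{Mc^2}\,\delta\Big|\,T=\frac{2\pi\hbar L}{pc^2}.\tag{16}$$

For $\delta=0$, Eq. (16) is the Horwitz–Rabin formula. The condition (15) then requires $\ell=c^2\varepsilon/v$, so that the gates are simultaneous in the rest frame of the electron. Thus (1) describes a spatial double slit viewed from a moving frame.

For gates at one place, $\ell=0$, the condition is instead $\delta=M\gamma\varepsilon/\bar m$, and (16) becomes

$$\varepsilon T=\frac{2\pi\hbar L}{\bar m\gamma^3v^3}.\tag{17}$$

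Converted to kinetic energy, this is the standard spacing $2\pi\hbar/\varepsilon$. When the second packet is added, the first has already advanced by $E\delta/Mc^2=\gamma^2\varepsilon$ in $t$. At low velocity the two packets therefore overlap in time.

The two cases are far apart numerically. Take the values assumed in ref. 2, namely $L=1$ cm and a kinetic energy of $300\times1.46$ eV, so that $v/c\approx0.041$. Let $\varepsilon=2.8$ fs, the optical period. Eq. (1) gives $T\approx2.3$ fs and requires gates about 20 μm apart. A time-of-flight spectrometer would report this period as a spacing of 2.5 meV, and less at lower energies. Eq. (17) gives $T\approx1.4$ ps, or 1.46 eV. The spacing in ref. 1 is close to the photon energy, in agreement with (17).

It remains to replace the gates by the fields that actually release the electron. I keep $c$ explicit from here on, with $\hbar=1$, and consider

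$$i\partial_s\psi_s=K\psi_s,\qquad K=\frac{(\mathbf p-\mathbf A)^2}{2M}-\frac{(E-V)^2}{2Mc^2}.\tag{18}$$

The real potentials $\mathbf A(t,\mathbf x)$ and $V(t,\mathbf x)$ include the coupling constants and are independent of $c$. I assume that they are bounded with all their derivatives and vanish for $t\ge t_*$. They need not be weak or periodic. The corresponding Schrödinger Hamiltonian is $H(t)=(\mathbf p-\mathbf A)^2/2M+V$.

For a compact interval $I$, let $\mathcal S(I)$ denote the Schwartz functions on $\mathbb R^4$ that vanish unless $t\in I$. I take initial states $e^{-iMc^2t}f$, with $f\in\mathcal S(I)$ independent of $c$. Let $P^+(\mathbf v;s)$ and $P^+_{12}(\mathbf v;s)$ be the distributions (10) of $\mathbf v=c^2\mathbf p/E$ for the evolved states.

The reduction of the Stueckelberg theory to the Floquet form as $c\to\infty$ is known.$^{14}$ A limit at fixed $s$ is not sufficient here, since in a long enough flight the packets spread over one another in $t$ for every finite $c$. The following estimates are uniform in $s$.

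**(E)** *Let $f_j\in\mathcal S(I_j)$, with $I_1$ and $I_2$ disjoint. There is an $s_*$, independent of $c$, such that for every $N$*

$$\sup_{s\ge s_*}\int_{|\mathbf v|<c}|P^+_{12}(\mathbf v;s)|\,d^3v=O(c^{-N}).\tag{19}$$

*Likewise, for any $f\in\mathcal S(I)$ there is an $s_*$ such that*

$$\sup_{s\ge s_*}\int|P^+(\mathbf v;s)-P_0(\mathbf v)|\,d^3v=O(c^{-2}),\tag{20}$$

*where, with $|\mathbf p\rangle$ the usual momentum eigenstates,*

$$P_0(\mathbf v)=M^3\int dt_0\,\big|\langle M\mathbf v|\,u(t_*,t_0)f(t_0)\rangle\big|^2.\tag{21}$$

I use one known existence theorem.$^{15}$ Let $Q$ be the harmonic oscillator and $\mathcal H^k$ the domain of $Q^{k/2}$. Suppose that a symmetric generator $X(s)$ is a bounded continuous function of $s$ with values in the bounded maps $\mathcal H^{k+2}\to\mathcal H^k$, and that $[X(s),Q]Q^{-1}$ is uniformly bounded on $\mathcal H^k$, for every $k$. Then $X$ has a unique unitary propagator, which is bounded on every $\mathcal H^k$ uniformly on compact intervals of $s$.

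This applies to $K$, $K_F$ and $H(t)$. Their second-order coefficients are constant, so their commutators with $Q$ have degree at most two in coordinates and derivatives, with coefficients bounded together with all derivatives. Their propagators therefore act continuously on Schwartz space.

Put $\psi_s=e^{-iMc^2t+iMc^2s/2}f_s$ and $\kappa=1/2Mc^2$, and write $\omega$ for $i\partial_t$ acting on $f_s$. Then (18) becomes

$$i\partial_sf_s=(K_F-\kappa B)f_s,\qquad B=(\omega-V)^2.\tag{22}$$

Let $U(s)$ be the propagator of (22), and $U_0(s)$ that without fields. Let $g$ be the gap between $I_1$ and $I_2$, or any positive number in the case of (20). Choose $s_*\ge0$ so that the initial intervals, translated by $s_*$, lie in $t\ge t_*+g$.

Consider first the passage through the field, $0\le s\le s_*$. Define

$$f^{(0)}_s=e^{-isK_F}f,\qquad f^{(n)}_s=i\int_0^se^{-i(s-r)K_F}Bf^{(n-1)}_r\,dr,\qquad F_s=\sum_{n<N}\kappa^nf^{(n)}_s.$$

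The differential operator $B$ does not enlarge supports. By (2) and induction, every $f^{(n)}_s$ lies in $\mathcal S(I+s)$, and it is independent of $c$. Substitution gives $(i\partial_s-K_F+\kappa B)F_s=\kappa^NBf_s^{(N-1)}$, so by unitarity

$$\|f_{s_*}-F_{s_*}\|\le\kappa^N\int_0^{s_*}\|Bf^{(N-1)}_r\|\,dr.$$

The function $F=F_{s_*}$ lies in $\mathcal S(I+s_*)$, and its Schwartz seminorms stay bounded as $\kappa\to0$.

Next I show that the packet does not return to the field. Let $\chi$ be smooth, equal to one near zero, and supported in $[-\frac14,\frac14]$. Replacing $F$ by $\tilde F=\chi(\kappa\omega)F$ changes it by $O(\kappa^N)$ in norm. The operator $U_0(r)\chi(\kappa\omega)$ is the product of the spatial unitary $e^{-ir\mathbf p^2/2M}$ and a convolution in time. With $b=t'-t$, the kernel of the convolution is

$$k_r(b)=\frac1{2\pi\kappa}\int\chi(\xi)\exp\Big[i\,\frac{b+r}{\kappa}\Big(\xi+\frac{r}{b+r}\,\xi^2\Big)\Big]d\xi.$$

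For $t\le t_*$ and $t'$ in the time support of $F$ we have $b\ge g$. For $r\ge0$, the expression in parentheses then has derivative at least $\frac12$ on the support of $\chi$, and bounded higher derivatives. Repeated integration by parts gives $|k_r(b)|\le C_n\kappa^{n-1}(b+r)^{-n}$ for every $n$.

The difference $W$ between the generators of $U$ and $U_0$ is a first-order differential operator. Its coefficients are bounded uniformly as $\kappa\to0$ and vanish for $t>t_*$. Derivatives commute with $U_0(r)\chi(\kappa\omega)$, so Young's inequality gives, for $n\ge2$,

$$\|WU_0(r)\tilde F\|\le C'_n\,\kappa^{n-1}(g+r)^{1-n}.$$

Take $n=N+2$. The integral of the right side over $r\ge0$ is then $O(\kappa^{N+1})$, and by Duhamel's formula it bounds $\|U(r)\tilde F-U_0(r)\tilde F\|$ for all $r\ge0$. Collecting the errors,

$$\sup_{s\ge s_*}\|f_s-U_0(s-s_*)F\|=O(\kappa^N).\tag{23}$$

The distributions (10) are conserved by $U_0$, and by (11) they are continuous from $L^2\times L^2$ to $L^1$. For all $s\ge s_*$ they may therefore be computed from $F$, with error $O(\kappa^N)$.

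To prove (19), let $F_1,F_2$ be the functions so obtained from $f_1,f_2$. Their time supports are still separated by $g$. Multiply each by $\chi(|\mathbf x|/cg)$, which changes it in norm by less than any power of $1/c$. The resulting functions are smooth and compactly supported in $|\mathbf x|\le cg/4$, so their supports are timelike separated and (12) applies. Negative energy now means $\omega<-Mc^2$, so each factor on the right of (12) is at most a constant times $\kappa^N\|\omega^NF_j\|$. As $N$ is arbitrary, (19) follows.

To prove (20), take $N=1$, so that $F=e^{-is_*K_F}f$. Put $z=E/Mc^2=1+2\kappa\omega$, so that $\mathbf p=zM\mathbf v$. Let $S_z$ be the unitary dilation $h(\mathbf p)\mapsto z^{3/2}h(z\mathbf p)$. The velocity distribution of $F$ is

$$M^3\int_{z>0}\big|(S_z\hat F)(\omega,M\mathbf v)\big|^2d\omega.$$

We have $\|(S_z-1)h\|\le|\ln z|\,\|(\mathbf p\cdot\nabla_{\mathbf p}+\frac32)h\|$, and $|\ln z|\le4\kappa|\omega|$ for $|\kappa\omega|\le\frac14$. The part of $\hat F$ with $|\kappa\omega|>\frac14$ has norm at most $4\kappa\|\omega\hat F\|$. We may therefore replace $S_z$ by the identity and integrate over all $\omega$, with an error $O(\kappa)$ in $L^1$.

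Plancherel's theorem in $\omega$ turns the result into $M^3\int dt\,|\langle M\mathbf v|F(t)\rangle|^2$. By (2), $F(t)=u(t,t_*)u(t_*,t_0)f(t_0)$ with $t_0=t-s_*$. On the support of $F$ the factor $u(t,t_*)$ is free, and contributes only a phase. This gives (21) and completes the proof of (E).

The estimate (19) also holds if the potentials depend on $s$ and a scalar potential is added to $K$, as in off-shell electrodynamics.$^{12}$ It is enough that they all obey the same bounds and vanish for $t\ge t_*$. The equation generated by $K_F$ is then still an ordinary Schrödinger equation along each line $t-s=\mathrm{const}$, so supports are translated as before and the proof is unchanged.

To apply (20) to the experiment, let $\phi_t$ be a Schwartz solution of the ordinary Schrödinger equation, describing the electron in the atom and the pulse. Take $f(t)=\beta(t)\phi_t$, with $\beta\in C_c^\infty$ and $\int|\beta|^2dt=1$. Then (21) gives

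$$P_0(\mathbf v)=M^3|\langle M\mathbf v|\phi_{t_*}\rangle|^2.$$

This is the standard spectrum with all its fringes, for every $\beta$. In particular $\beta$ may be much narrower than the separation of the two windows. Coherence in $t$ across that separation is therefore not necessary for the fringes. By (A), (C) and (19), it is not sufficient either.

These results concern one spinless particle. Statements (A) to (D) involve no nonrelativistic approximation. Statement (E) is asymptotic in $c$, and requires the ionic potential to be smoothed and to be switched off at some time, which may be arbitrarily late. Within this scope the Stueckelberg theory is compatible with the experiment of ref. 1, but the fringes seen there give no evidence that the state is coherent in $t$.

&nbsp;
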